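\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Capacity of Single-Server\\
Private Information Retrieval with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Private Information Retrieval (PIR) from one server that stores
$K$ messages, by a user who already holds a random set of $M$ of them. Kadhe,
Garcia, Heidarzadeh, El Rouayheb, and Sprintson showed that the least download
that hides the user's demand is $\lceil K/(M+1)\rceil$ messages. We give a
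short, self-contained proof of their theorem. The converse is one induction
on the probability of guessing the server's answer. It needs no index coding
and no chain of entropy inequalities, and it covers queries that depend on the
contents of the side information. For achievability, we draw the query first
and the side information last. Privacy then holds by construction, with no
case distinction and no probability to compute.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR), a user fetches a message from a
database while keeping its index secret \cite{CGKS}. With a single server,
perfect secrecy costs a download of all $K$ messages. Kadhe et al.\ \cite{KGHES}
discovered that the cost falls to
\[
g\triangleq\left\lceil \frac{K}{M+1}\right\rceil
\]
messages when the user holds $M$ other messages whose indices the server does
not know. This paper gives a simpler proof of that result. Both halves of the
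proof can be seen in a small case.

\begin{example}[three messages]\label{ex:intro}
Let $K=3$ and $M=1$, with messages of $t$ bits. The user wants $X_W$ and holds
$X_S$.
\begin{enumerate}
\item \emph{Two downloads suffice.} A query names an index $J$, and the server
returns $X_J$ and the sum of the other two messages. Imagine drawing $J$ and
$W$ first, independently and uniformly, and then drawing $S$ so that decoding
works: $S$ is the third index if $J\ne W$, and a random index other than $W$
if $J=W$. By symmetry, $(W,S)$ is a uniform pair of distinct indices. A real
user can therefore draw $J$ from its conditional law given $(W,S)$, and $J$
will be independent of $W$.
\item \emph{Two downloads are needed.} Suppose the user tries to guess the
answer before it arrives. A correct guess reveals $X_W$, which has probability
$2^{-t}$. Even with $X_W$ and $X_S$ known, the guess must also reveal the
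third message, because the same query could have come from someone who wants
that message. This costs another factor $2^{-t}$.
\end{enumerate}
\end{example}

\subsection{Our Contributions}
We prove the main theorem of \cite{KGHES} for all $K$, $M$, and message
lengths, using only elementary probability.

For the converse, we show that the user cannot guess an answer of $g$
messages or fewer with probability above $2^{-tg}$, and indeed that this bound
holds for the answer of every private scheme. The proof is a three-line
independence statement followed by one induction. For achievability, we
reverse the order of sampling as in Example~\ref{ex:intro}. Decodability and
privacy become part of the definition of the scheme, and the only thing left
to check follows from symmetry. Whether $M+1$ divides $K$ plays no role.

The converse holds in the full model of \cite{KGHES}, where the query may
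depend on the values of the side information. The earlier converses discussed
below start by assigning to each index one set of $M$ messages from which it
can be decoded. In the full model such a set need not exist
(Example~\ref{ex:adaptive}). Our proof averages over the side information and
does not need this step.

\subsection{Related Work}
The converse in \cite{KGHES} turns a scheme into an index code, greedily builds
an acyclic induced subgraph of the side information graph, and applies the
acyclic subgraph bound for index coding (see \cite{BBJK}). Heidarzadeh,
Kazemi, and Sprintson \cite{HKS18,HKS19} replaced the reduction by a chain of
entropy inequalities along a sequence of demands and decoding sets. Arguments
of this type also appear in \cite{LG,GH}, and they are the closest to our
converse. The papers \cite{HKS19,GH} explicitly restrict to queries that
ignore the message contents. The count behind our induction, in which at most
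$M+1$ messages are given away for each one gained, is the greedy count of
these works and of the rate bound for locally recoverable codes \cite{TB}.
What we add is Proposition~\ref{prop:indep}, which we have not seen stated,
and the formulation in terms of guessing.

Downloading the block sums of a random partition is the Partition and Code
scheme of \cite{KGHES}, where privacy is verified by a posterior computation
in two cases. Variants are given in \cite{HKS18,HKS19}. The closest analysis to
ours is that of Kadhe, Heidarzadeh, Sprintson, and Koyluoglu \cite{KHSK}. They
randomly permute the columns of a parity check matrix of a locally recoverable
code, and multiply three conditional probabilities to show that the
permutation is uniform. We keep the scheme of \cite{KGHES} and the use of a
random relabeling, and change how the scheme is defined and verified. Sampling
a joint law in the opposite order is a standard coupling device.

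\section{Problem Formulation}

Write $[K]=\{1,\dots,K\}$ and let $0\le M<K$. Capital letters $X,W,S,Q,A$
denote random variables, and lowercase letters denote their values. The server
stores $X=(X_1,\dots,X_K)$, uniform on $\F_{2^t}^K$. For $T\subseteq[K]$, put
$X_T=(X_j)_{j\in T}$.

Call a pair $(w,s)$ \emph{admissible} if $w\in[K]$,
$s\subseteq[K]\setminus\{w\}$, and $|s|=M$. The demand index $W$ and the side
information index set $S$ form a random admissible pair, independent of $X$,
with $\Prob(W=w)>0$ for all $w\in[K]$. A \emph{scheme} has a query $Q$ and an
answer $A$, over discrete alphabets, that meet three requirements.

\begin{enumerate}
\item The query is a random function of $(W,S,X_S)$, that is,
\begin{equation}\label{eq:query}
\Prob(Q=q\mid W=w,S=s,X=x)=\varphi(q\mid w,s,x_s)
\end{equation}
for some $\varphi$. The answer is a function $A=\alpha(Q,X)$.
\item There is a decoder $D$ such that, with probability one,\footnote{The
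decoder knows its own query, as it does in the Partition and Code scheme of
\cite{KGHES}. This only strengthens the converse. If the query is withheld
from the decoder, our server can append it to the answer. The added length
does not depend on $t$, so the capacity is the same.}
\begin{equation}\label{eq:decode}
X_W=D(W,S,X_S,Q,A).
\end{equation}
\item One of the following privacy conditions holds.
\end{enumerate}

\begin{definition}
A scheme is \emph{$W$-private} if $W$ is independent of $(Q,X)$. It is
\emph{$(W,S)$-private} if $(W,S)$ is independent of $(Q,X)$.
\end{definition}

Since $A$ is a function of $(Q,X)$, these are the conditions $I(W;Q,A,X)=0$
and $I(W,S;Q,A,X)=0$ of \cite{KGHES}.

Let $A^{[w,s]}$ denote the answer conditioned on $(W,S)=(w,s)$. The
\emph{rate} is $t/H(A^{[w,s]})$. All our bounds hold for each pair $(w,s)$ of
positive probability, so one may take either the worst pair or the average.
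The \emph{capacities} $C_W$ and $C_{W,S}$ are the suprema of the rate, over all
$t$ and all schemes with the respective kind of privacy.

\section{Main Results}

\begin{theorem}[{\cite[Theorem 1]{KGHES}}]\label{thm:main}
If $(W,S)$ is uniform over the admissible pairs, then
\[
C_W=\left\lceil \frac{K}{M+1}\right\rceil^{-1}.
\]
The upper bound holds for every distribution of $(W,S)$ allowed in Section~II.
\end{theorem}

We prove the converse in Section~\ref{sec:converse} and achievability in
Section~\ref{sec:ach}. For completeness, Section~\ref{sec:ws} derives the other
single-server result of \cite{KGHES}.

\begin{theorem}[{cf.\ \cite[Theorem 2]{KGHES}}]\label{thm:ws}
If every admissible pair has positive probability, then
$C_{W,S}=(K-M)^{-1}$.
\end{theorem}

\section{$W$-Privacy Problem}

Although the user may consult $X_S$ when forming the query, a private query
carries no information about the database.

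\begin{proposition}\label{prop:indep}
In a $W$-private scheme, $W$, $Q$, and $X$ are mutually independent.
\end{proposition}

\begin{proof}
For each $i\in[K]$, privacy gives
\[
\Prob(Q=q\mid X=x)=\Prob(Q=q\mid W=i,X=x).
\]
By \eqref{eq:query}, the right side does not depend on $x_i$, since a user who
wants $X_i$ does not hold it. So the left side depends on no coordinate of
$x$. Thus $Q$ is independent of $X$, and $W$ is independent of $(Q,X)$ by
privacy.
\end{proof}

\subsection{Converse for Theorem~\ref{thm:main}}\label{sec:converse}

The lemma bounds the user's chance of guessing the answer after being given
some extra messages $X_T$.

\begin{lemma}\label{lem:guess}
In a $W$-private scheme, let $T\subset[K]$ and $w\notin T$, and suppose that
the event
\[
E=\{W=w,\ S=s,\ Q=q,\ X_{T\cup s}=x_{T\cup s}\}
\]
has positive probability. Then, for every $a$,
\[
\Prob(A=a\mid E)\le 2^{-t\lceil (K-|T|)/(M+1)\rceil}.
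\]
\end{lemma}

\begin{proof}
We use induction on $K-|T|$. Put $U=T\cup s\cup\{w\}$, so that
$|T|<|U|\le|T|+M+1$.

By \eqref{eq:query}, the messages outside $T\cup s$ are still independent and
uniform given $E$. One of them is $X_w$, and by \eqref{eq:decode} the event
$A=a$ forces it to equal $x_w\triangleq D(w,s,x_s,q,a)$. Hence
\begin{equation}\label{eq:step}
\Prob(A=a\mid E)=2^{-t}\,\Prob\big(\alpha(q,X)=a\mid X_U=x_U\big).
\end{equation}
If $U=[K]$, then $K-|T|\le M+1$ and we are done. Otherwise pick $i\notin U$. By
Proposition~\ref{prop:indep}, the last probability in \eqref{eq:step} equals
\[
\Prob(A=a\mid W=i,\ Q=q,\ X_U=x_U).
\]
Conditioning further on $S$ and $X_S$ writes this as an average of
probabilities of the kind in the lemma, with $(U,i)$ in place of $(T,w)$. By
induction it is at most $2^{-t\lceil (K-|U|)/(M+1)\rceil}$. The claim follows,
because
\[
1+\left\lceil\frac{K-|U|}{M+1}\right\rceil\ge
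\left\lceil\frac{K-|T|}{M+1}\right\rceil. \qedhere
\]
\end{proof}

\begin{corollary}[Converse of Theorem~\ref{thm:main}]
Every $W$-private scheme has rate at most $1/g$.
\end{corollary}

\begin{proof}
Take $T=\emptyset$ and average over $q$ and $x_s$. Each value of $A^{[w,s]}$
has probability at most $2^{-tg}$, so $H(A^{[w,s]})\ge tg$.
\end{proof}

\subsection{Achievability for Theorem~\ref{thm:main}}\label{sec:ach}

Fix a partition of $[K]$ into $g$ nonempty blocks of size at most $M+1$.
Consider the following experiment, in which the query comes first.

\emph{Step 1.} Relabel $[K]$ by a uniformly random permutation, and let $Q'$
be the resulting list of blocks.

\emph{Step 2.} Draw $W'$ uniformly from $[K]$, independently of $Q'$.

\emph{Step 3.} Draw $S'$ uniformly from the $M$-subsets of
$[K]\setminus\{W'\}$ that contain the rest of the block of $W'$.

\smallskip
\noindent\textbf{Scheme:} A user with $(W,S)=(w,s)$ draws its query $Q$ from
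the law of $Q'$ given $(W',S')=(w,s)$. The server returns the sum of the
messages in each block of $Q$.

\begin{lemma}[Achievability of Theorem~\ref{thm:main}]\label{lem:ach}
If $(W,S)$ is uniform over the admissible pairs, this scheme is decodable and
$W$-private, and its rate is $1/g$.
\end{lemma}

\begin{proof}
The law of the experiment is invariant under permutations of $[K]$, and these
act transitively on the admissible pairs. So $(W',S')$ is uniform, the scheme
is well defined, and $(Q,W,S)$ has the same law as $(Q',W',S')$.

By Step 2, $W$ is independent of $Q$. Since $X$ is independent of $(Q,W,S)$,
the scheme is $W$-private. By Step 3, the user holds every other message in
the block of $W$, and so recovers $X_W$ from that block's sum. The $g$ sums
are independent and uniform, so $H(A^{[w,s]})=tg$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remark and example
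below are not used in it.

\begin{remark}
The conditional law is easy to sample. Choose a block with probability
proportional to its size, fill it with $w$ and random elements of $s$, and fill
the other blocks at random. When all blocks but one have size $M+1$, this is
the Partition and Code scheme of \cite{KGHES}, up to the order of the blocks.
\end{remark}

\begin{example}[no fixed decoding sets]\label{ex:adaptive}
Let $K=5$, $M=2$, $t=2$, and let $(W,S)$ be uniform. A query is an ordering
$(p,i_1,\dots,i_4)$ of $[5]$. Through a fixed surjection, the value of $X_p$
selects one of the three ways to pair the last four positions. The answer
consists of $X_p$ and the two pair sums.

With probability $1/5$, the user sends a random ordering with $p=W$. Otherwise
it picks $p\in S$ at random, and sends one of the $8$ orderings starting with
$p$ in which $W$ is paired with the other element of $S$, again at random. The
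user can always decode. Given $W$ and $X$, an ordering has probability
$\frac15\cdot\frac1{24}$ if $p=W$, and
$\frac16\cdot\frac45\cdot\frac12\cdot\frac18$ if $p\ne W$. Both equal
$\frac1{120}$, so the scheme is $W$-private.

Yet, for a given query, no fixed pair of other messages determines $X_{i_1}$
from the answer. Such a pair omits some $j\in\{i_2,i_3,i_4\}$. When $j$ is
paired with $i_1$, adding the same constant to $X_{i_1}$ and $X_j$ changes
neither the answer nor the pair.
\end{example}

\section{$(W,S)$-Privacy Problem}\label{sec:ws}

With Proposition~\ref{prop:indep} in hand, the argument of \cite{KGHES} can be
stated without index coding.

\subsection{Converse for Theorem~\ref{thm:ws}}
A $(W,S)$-private scheme is $W$-private, so $Q$ is independent of $X$. Hence
$(W,S)$, $Q$, and $X$ are mutually independent. For every query $q$ of positive
probability, \eqref{eq:decode} therefore holds for all admissible pairs and all
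databases. Given $q$, $s$, and $x_s$, the answer thus determines the other
$K-M$ messages, which are independent and uniform. So
$H(A^{[w,s]})\ge t(K-M)$.

The support hypothesis is implicit in \cite{KGHES} and cannot simply be
dropped. If $K=4$, $M=1$, and $\{W\}\cup S$ is always $\{1,2\}$ or $\{3,4\}$,
then the fixed answer $(X_1+X_2,\,X_3+X_4)$ has rate $1/2>1/3$.

\subsection{Achievability for Theorem~\ref{thm:ws}}
We use the MDS scheme of \cite{KGHES} in the parity check form of \cite{KHSK}.
Take $2^t>K$ and distinct nonzero $\beta_1,\dots,\beta_K\in\F_{2^t}$. The query
is constant, and the server returns $\sum_j\beta_j^{\,r}X_j$ for $0\le r<K-M$.
After subtracting $X_S$, the user solves an invertible Vandermonde system. The
answer is uniform on $\F_{2^t}^{K-M}$, so the rate is $(K-M)^{-1}$.

\section{Conclusion}

Both halves of the single-server capacity theorem come from treating the query
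as fixed before the demand is chosen. In the converse, this lets us change the
demand repeatedly while keeping the query, and each demand makes the answer
$2^t$ times harder to guess. In the scheme, it makes privacy automatic, and
symmetry gives the side information its required distribution. We have not
addressed the multi-server problem of \cite{KGHES}, where no single answer has
to determine the demand and the step \eqref{eq:step} does not apply.

\end{document}
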